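\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf The Osgood threshold for Lipschitz continuity and semiconcavity
of solutions of Bellman integro-differential equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much small jump activity is needed for solutions of Bellman
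equations with L\'evy--It\^o operators to be Lipschitz and semiconcave without a
large discount. Suppose that the jumps of size at most $r$ have covariance at
least $r^2\psi(r)I$. Both properties hold for every nonnegative discount if
$\int_0^1 dr/(r\psi(r))<\infty$, and this condition is sharp. The L\'evy measures
may be singular, nonsymmetric and of unrelated orders, and the drift may dominate
them. We also prove that the parabolic equation regularizes bounded data.
\end{abstract}

\section{Introduction}

This paper concerns the regularity of bounded viscosity solutions of the Bellman
equation
\begin{equation}\label{ell}
\sup_{\alpha\in\mathcal A}\{-L_\alpha u+c_\alpha(x)u+f_\alpha(x)\}=0
\quad\text{in }\R^n,
\end{equation}
where $\mathcal A$ is an arbitrary set, $c_\alpha\ge0$, and
\begin{align*}
L_\alpha u(x)={}&\Tr\big(\sigma_\alpha(x)\sigma_\alpha^T(x)D^2u(x)\big)
-b_\alpha(x)\cdot Du(x)\\
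&+\int\big[u(x+j_\alpha(x,\xi))-u(x)
-\mathbf 1_{\{|\xi|<1\}}Du(x)\cdot j_\alpha(x,\xi)\big]\mu(d\xi).
\end{align*}
Here $\sigma_\alpha(x)$ is an $n\times m$ matrix and $\mu$ is a Borel measure on
$\R^d\setminus\{0\}$ which is finite away from the origin. We also consider the
Cauchy problem
\begin{equation}\label{par}
u_t+\sup_{\alpha\in\mathcal A}\{-L_\alpha u+c_\alpha u+f_\alpha\}=0
\quad\text{in }(0,\infty)\times\R^n,\qquad u(0)=u_0 .
\end{equation}

Mou \cite{M}, extending a method of Ishii and Lions \cite{IL}, proved that
solutions of \eqref{ell} are Lipschitz when the data are Lipschitz, and
semiconcave when the data are $C^{1,1}$. These theorems need no ellipticity.
Instead they require $c_\alpha\ge\gamma$ with $\gamma$ large compared with the
derivatives of the coefficients. We ask how much noise is needed to remove that
requirement. We measure the noise by a nonincreasing function $\psi>0$ such that
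\begin{equation}\label{nd}
|\sigma_\alpha^T(x)e|^2+\int_{\{|j_\alpha(x,\xi)|\le r\}}
|j_\alpha(x,\xi)\cdot e|^2\mu(d\xi)\ \ge\ r^2\psi(r)
\end{equation}
for all $\alpha$, $x$, $|e|=1$ and $0<r\le1$. The answer is the Osgood condition
\begin{equation}\label{osg}
\Theta(r):=\int_0^r\frac{ds}{s\,\psi(s)}<\infty .
\end{equation}
Under \eqref{nd} and \eqref{osg}, both conclusions hold for every discount,
including zero (Theorems \ref{thL} and \ref{thS}). The bounds involve neither a
lower bound for $c_\alpha$ nor upper bounds for $|\sigma_\alpha|$, $|b_\alpha|$
and $|j_\alpha|$. If the integral in \eqref{osg} diverges and $\psi$ is mildly
regular, both conclusions can fail for any prescribed positive discount
(Theorem \ref{thO}). For $\psi(r)=\log^q(e/r)$, for instance, the threshold is
$q>1$.

With one more logarithm in \eqref{osg}, problem \eqref{par} regularizes bounded
data instantly. For $\psi(r)=cr^{-\beta}$ with $0<\beta<2$ we obtain
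\begin{equation}\label{rates}
|Du(t)|\le Ct^{-1/\beta},\qquad D^2u(t)\le Ct^{-2/\beta}I,\qquad 0<t\le1.
\end{equation}
These are the rates of the fractional heat equation, so they cannot be improved.

Earlier results without a large discount use more structure. The theory of
Caffarelli and Silvestre \cite{CS1,CS2}, extended to rough kernels in \cite{Se},
treats kernels comparable to that of one fractional Laplacian. The Ishii--Lions
method \cite{BCI,BCCI,CGT} uses a lower bound of power order on cones, matched by
an upper bound, and in these papers gives Lipschitz continuity for orders at least
one. The Lipschitz estimates of \cite{BLT,CLLT,DI} use a superlinear coercive
Hamiltonian. One-sided second derivative estimates were proved by Cabr\'e,
Dipierro and Valdinoci \cite{CDV} and by Ros-Oton, Torres-Latorre and Weidner
\cite{RTW}, for translation invariant operators with regular kernels. Their
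estimates are interior, whereas ours are in the whole space. Condition \eqref{nd}
allows purely atomic or one-sided measures, different orders for different
controls and directions, and supercritical drift.

For linear equations, conditions like \eqref{nd} go back to work of Orey \cite{O},
Kallenberg \cite{Ka} and Picard \cite{P} on smooth densities. For singular noise
with Lipschitz coefficients see \cite{CHZ,KR}. In \cite{KR}, H\"older estimates
are proved for $dX=A(X)dZ$ when the orders of the independent components of $Z$
have ratios above $2/3$. If the components are truncated stable processes, $A$ is
Lipschitz, and $A$ and $A^{-1}$ are bounded, then the gradient bound in
\eqref{rates} holds with no relation between the orders.

The proof is a Bernstein argument with one auxiliary function for each dyadic
scale. The main new ingredient is Lemma \ref{kato}: a weighted $L^2$ norm of a
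Littlewood--Paley piece satisfies Kato's inequality with a gain of order $\psi$,
however anisotropic the jumps are. The gain is linear in the norm, and this is
what produces \eqref{osg}. It plays the role of the frequency localized maximum
principle of \cite{WZ}. The errors caused by the nonlinearity are absorbed by the
difference between an average of $u$ and $u$ itself. That such a difference is a
subsolution is a basic idea of the nonlocal Evans--Krylov theorem \cite{CS2}.
Letting tangent vectors move with the state, as we do in Section \ref{secS}, is
classical in stochastic control \cite{Kr}. The argument uses convexity and does
not cover Isaacs equations. We do not know whether the extra logarithm is needed
for \eqref{par}.

Section \ref{secN} reduces the problem to smooth solutions. Section \ref{secL}
proves Lipschitz continuity, Section \ref{secS} proves semiconcavity, and
Section \ref{secO} contains the counterexamples.

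\section{Notation and Definitions}\label{secN}

We write $|u|_0=\sup|u|$, $\br h=(1+|h|^2)^{1/2}$ and
$\varphi_s=s^{-n}\varphi(\cdot/s)$. The ball of radius $s$ about the origin is
$B_s$, and $BUC$ is the space of bounded uniformly continuous functions on $\R^n$.
Let $M_1(u)$ be the Lipschitz constant of $u$. Let $M_2(u)$ be the least $M\ge0$
such that
\[
u(x+h)+u(x-h)-2u(x)\le M|h|^2\quad\text{for all }x,h.
\]
Thus $u$ is semiconcave when $M_2(u)<\infty$. We have
$M_1(u)^2\le4|u|_0M_2(u)$. Set
\[
\|f\|_{(1)}=\sup_\alpha\big(|f_\alpha|_0+M_1(f_\alpha)\big),\qquad
\|f\|_{(2)}=\|f\|_{(1)}+\sup_\alpha M_2(-f_\alpha).
\]
The following assumptions are uniform in $\alpha$.

\medskip\noindent
($H1$) There are $\Lambda\ge1$ and finite Borel functions $\rho,\bar\rho\ge0$,
tending to zero at the origin, with
\begin{gather*}
|j_\alpha(x,\xi)-j_\alpha(y,\xi)|\le\rho(\xi)|x-y|,\qquad
|j_\alpha(0,\xi)|\le\bar\rho(\xi),\\
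\int\rho^2d\mu+\int_{|\xi|\ge1}\rho\,d\mu\le\Lambda,\qquad
\int_{|\xi|<1}\bar\rho^2d\mu<\infty.
\end{gather*}
The functions $\sigma_\alpha,b_\alpha,c_\alpha$ are $\Lambda$-Lipschitz,
$0\le c_\alpha\le\Lambda$, the values $\sigma_\alpha(0),b_\alpha(0)$ are bounded,
and $\|f\|_{(1)}<\infty$.

\medskip\noindent
($H2$) Inequality \eqref{nd} holds with a positive nonincreasing $\psi$ such that
$r^2\psi(r)\to0$ as $r\to0$.

\medskip\noindent
($H3$) $D\sigma_\alpha,Db_\alpha,Dc_\alpha$ are $\Lambda$-Lipschitz,
$D_xj_\alpha(\cdot,\xi)$ is $\rho(\xi)$-Lipschitz, and $\|f\|_{(2)}<\infty$.

\medskip
The limit in ($H2$) can always be arranged by replacing $\psi$ with
$\min(\psi,1/r)$, which preserves \eqref{osg}. The index $p=1$ refers to
($H1$)--($H2$), and $p=2$ to ($H1$)--($H3$). Until the end of
Section \ref{secS}, the positive constants $C,c$ depend only on $n,m,\Lambda$.

\begin{definition}
A continuous function $u$, bounded on bounded time intervals, is a viscosity
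subsolution of the equation in \eqref{par} if
\[
\phi_t+\sup_\alpha\{-L_\alpha\phi+c_\alpha u+f_\alpha\}\le0
\]
at every point with $0<t<T$ at which $u-\phi$ attains its maximum over
$[0,T]\times\R^n$, for every $\phi\in C_b^\infty$ and $T>0$. Supersolutions are
defined with minima and the opposite inequality. A solution is both. Solutions of
\eqref{ell} are the time independent solutions.
\end{definition}

We use the standard comparison principle (see \cite{JK,BI}): if
$c_\alpha\ge\gamma\ge0$, $u$ is a subsolution and $v$ is a supersolution, with
initial values in $BUC$, then
\begin{equation}\label{cp}
u(t)-v(t)\le e^{-\gamma t}\,|(u(0)-v(0))_+|_0 .
\end{equation}
Its proof by doubling the variables needs the bounds in ($H1$) and a localizing
function, tending to infinity, on which the $L_\alpha$ are bounded above. Since
$\mu(|\xi|\ge1)<\infty$, a sufficiently slowly growing concave function of
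$\log\br x$ will do.

We call an operator \emph{regular} if it has the form
\[
Lu(x)=\epsilon\Delta u(x)+\int[u(x+j(x,\xi))-u(x)]\,\nu(d\xi),
\]
where $\epsilon>0$, $\nu$ is a finite measure, $j$ and all its $x$-derivatives are
bounded, and for some function $\rho$
\begin{gather}
|D_x^ij|\le\rho,\qquad\int\rho^2d\nu+\Big|\int D_x^ij\,d\nu\Big|\le C
\qquad(1\le i\le p),\label{r1}\\
\epsilon+\int_{\{|j|\le2s\}}|j\cdot e|^2d\nu\ge\tfrac12s^2\psi(s)
\qquad(|e|=1,\ 0<s\le1).\label{r2}
\end{gather}

\begin{lemma}\label{app}
If $u_0$ is bounded and Lipschitz, then \eqref{par} has a unique solution, which
is Lipschitz in $x$. It is a locally uniform limit of solutions of equations
\begin{equation}\label{sm}
u_t=\min_\alpha\{L_\alpha u-c_\alpha u-f_\alpha\}
\end{equation}
with regular $L_\alpha$. These solutions belong to $C_b^\infty$ on bounded time
intervals, and their initial values are mollifications of $u_0$. The new
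$c_\alpha,f_\alpha$ are convex combinations of mollifications of the original
ones, up to additive constants in $f_\alpha$ which tend to zero.
\end{lemma}

\begin{proof}
Choose a sequence of controls whose coefficients are dense in the given family for
locally uniform convergence in $x$. For $j$ we use the topology of $L^2(\mu)$ on
$\{|\xi|<1\}$ and of convergence in measure on $\{|\xi|\ge1\}$. At stage $k$ keep
the first $k$ controls and make the following changes.
\begin{enumerate}
\item Compose $\sigma,b,j$ with $x\mapsto k\pi(x/k)$, where $\pi\in C_b^\infty$ is
the identity on $B_1$. This preserves \eqref{nd}, and it preserves ($H1$) and
($H3$) up to a constant factor.
\item Discard the $\xi$ with $|\xi|<\delta$ or $\rho+\bar\rho>1/\delta$. Then
mollify all coefficients in $x$.
\item Replace the total drift $\tilde b=-b-\int_{|\xi|<1}j\,d\mu$ by the jump
$\tau\tilde b$ with mass $1/\tau$. Replace each column $\sigma^i$ of $\sigma$ by
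the two jumps $\pm\sqrt\tau\,\sigma^i$, each with mass $1/\tau$.
\item Add $\epsilon\Delta$, where $\epsilon=\sup_{s\le1/k}s^2\psi(s)$.
\end{enumerate}
Choose $\delta$, then the mollification radius, then $\tau$ sufficiently small.
The mean of the new jumps is $-b+\int_{|\xi|\ge1}j\,d\mu$, and \eqref{r1} follows.
Inequality \eqref{r2} holds for $s\le1/k$ by the choice of $\epsilon$. It holds
for $s\ge1/k$ because the losses in \eqref{nd} can be made smaller than
$\psi(1)/(2k^2)$. We can also arrange that, for each $\phi\in C_b^\infty$, the new
and old $L_\alpha\phi$ differ by $o(1)$ as $k\to\infty$, locally uniformly in $x$
and uniformly over the retained controls.

Finally replace $\min_iz_i$, for $k\ge2$ and $\eta=1/(k\log k)$, by
\[
-\eta\log\sum_ie^{-z_i/\eta}=\min\Big\{\sum_iq_iz_i+\eta\sum_iq_i\log q_i:
q_i\ge0,\ \sum_iq_i=1\Big\}.
\]
Convex combinations of regular operators are regular, so we obtain an equation of
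the form \eqref{sm}. It is a heat equation whose nonlinear term is a smooth
function, with bounded derivatives, of finitely many affine operators that are
continuous on each $C_b^l$. Picard iteration gives a smooth global solution.

The computation of \eqref{grad} below uses only \eqref{r1}. Applied to \eqref{sm},
it gives $(L_\alpha-\partial_t)|Du|^2\ge-C(|Du|^2+u^2+\|f\|_{(1)}^2)$ for a
minimizing $\alpha$. Hence the approximations are uniformly bounded and uniformly
Lipschitz in $x$ on bounded time intervals. The new operators are uniformly
bounded on each smooth $\phi$ that is constant outside a ball, so barriers
$\phi(x)\pm C_\phi t$ give local equicontinuity in $t$. Every limit is a viscosity
solution of \eqref{par}, and it is unique by \eqref{cp}.
\end{proof}

We now normalize these solutions. Let $u$ solve \eqref{sm}, let $T,r\in(0,1]$, and
let $\epsilon_0\le1/4$ be a constant to be chosen. Put $Y=|u_0|_0+\|f\|_{(p)}$. We
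may assume that $Y>0$ and that $|u|\le2Y$ for $t\le1$. The jumps of $L_\alpha$ with
$\rho>1/10$ have mass $a_\alpha\le C$. Fix a constant $\lambda\le C$ with
$\lambda\ge c_\alpha+a_\alpha$, and set
\begin{equation}\label{norm}
M=\max\Big\{\sup_{t\le T}e^{\lambda t}M_p(u(t)),\
\frac{2e^\lambda Y}{\epsilon_0r^p}\Big\},\qquad w=\frac{e^{\lambda t}u}M .
\end{equation}
Remove the jumps with $\rho>1/10$ from $L_\alpha$. Then
$w_t=\min_\alpha\{L_\alpha w+\ell_\alpha\}$, where
\[
\ell_\alpha=\int_{\{\rho>1/10\}}w(t,x+j_\alpha)\,d\nu_\alpha
+(\lambda-c_\alpha-a_\alpha)w-e^{\lambda t}f_\alpha/M.
\]
On $[0,T]\times\R^n$ we have
\begin{equation}\label{nb}
\begin{gathered}
|w|\le\epsilon_0r^p,\qquad|Dw|\le1,\qquad|D\ell_\alpha|\le C,\\
D^2w\le I,\qquad|Dw|^2\le4\epsilon_0,\qquad D^2\ell_\alpha\le CI
\qquad\text{if }p=2,
\end{gathered}
\end{equation}
with $C$ independent of $\epsilon_0$. The reduced operators satisfy \eqref{r1}
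with $\rho\le1/10$. We will always take $\Theta(r)$ small. Since
$\psi(r/2)\ge(\log2)/\Theta(r)$, they then satisfy \eqref{r2} for $s\le r/2$, with
$1/4$ in place of $1/2$. We call $w$ a \emph{normalized solution}.

When working at a point $(t,x)$, we choose a minimizing $\alpha$ there, drop the
index, and write
\[
\cP=L-\partial_t,\qquad x'=x+j(x,\xi),\qquad A=D_xj(x,\xi).
\]
A prime denotes the value of a quantity after the jump. The equation is used only
in the form
\begin{equation}\label{opt}
(\cP w+\ell)(t,y)\ge0\quad\text{for all }y,\quad\text{with equality at }y=x.
\end{equation}
For a nonsmooth $\Phi$, the inequality $\cP\Phi\ge q$ at a point means that it holds
for some function which lies below $\Phi$, equals $\Phi$ at the point, and is smooth
near it. If the point is a maximum of $\Phi-\eta\br x$ with $t>0$, this implies
$q\le C'\eta$. Here $C'$ depends on the approximation but not on $\eta$.

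\section{Lipschitz continuity}\label{secL}

Fix a real even Schwartz function $\beta$ such that $\hat\beta=1$ on $B_{1/2}$ and
$\hat\beta=0$ outside $B_1$. Define $\varphi$ by
$\hat\varphi(\zeta)=\hat\beta(\zeta)-\hat\beta(2\zeta)$. Its spectrum lies in
$\{1/4\le|\zeta|\le1\}$, so convolution with $\varphi$ annihilates polynomials.
Fix also an even Schwartz function $\chi\ge0$ with $\int\chi=1$, with spectrum in
$B_{1/2}$, and with $\chi\ge c$ on $B_4$. We use the weights and Hilbert norms
\[
W(h)=\br h^{-n-10},\quad\omega(h)=\br{h/R}^{-n-12},\quad
\|F\|^2=\int F^2\omega^2dh,\quad\|v\|_*^2=\int v^2\frac W{\br h}\,dh.
\]
The number $R=R(n)\ge1$ is fixed in the next proof. Convolution with a Schwartz
function is bounded for $\|\cdot\|$, uniformly in $R$. Inner products $(\cdot,\cdot)$
and distances between functions refer to $\|\cdot\|$.

\begin{lemma}\label{kato}
Let $F\ne0$ be real, with $\|F\|<\infty$ and spectrum in $\{1/4\le|\zeta|\le1\}$.
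Define
\[
\Gamma(H)=\|H\|-\frac{(H,F)}{\|F\|}\ge0,\qquad
Q(z)=\frac{\dist(z\cdot DF,\R F)^2}{\|F\|}.
\]
Then $Q$ is a nonnegative quadratic form on $\R^n$ with $\Tr Q\ge c\|F\|$. There is
$z_0=z_0(n)\in(0,1]$ such that, for all $|z|\le z_0$ and all functions $E$ with
$\|E\|<\infty$,
\begin{equation}\label{gain}
\Gamma\big(F(\cdot+z)+E\big)\ge c\,Q(z)-\frac{\|E\|^2}{\|F\|}.
\end{equation}
\end{lemma}

\begin{proof}
We can write $F=\sum_ik_i*\partial_iF$ with fixed Schwartz functions $k_i$. Hence
$\|F\|\le C\|DF\|$ with $C$ independent of $R$. Integration by parts gives
$|(\partial_iF,F)|\le CR^{-1}\|F\|^2$. For large $R$, therefore,
\[
\|F\|\Tr Q=\|DF\|^2-\sum_i\frac{(\partial_iF,F)^2}{\|F\|^2}\ge c\|F\|^2.
\]

Consider the Hilbert space of functions with finite norm and spectrum in
$\overline{B_1}$. On it the operator $Z=z\cdot D$ has norm at most $C|z|$, and
translation by $z$ equals $e^Z$. Choose $z_0$ so that $\|Z\|\le1/20$ for
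$|z|\le z_0$. The projection of $e^ZF$ on $\R F$ is then $e^\theta F$ with
$|\theta|\le1/10$. In the identity
\[
e^Z-e^\theta=\Big(e^\theta\int_0^1e^{\tau(Z-\theta)}d\tau\Big)(Z-\theta)
\]
the first factor on the right is within $1/2$ of the identity. Thus
\[
\dist(ZF,\R F)\le\|(Z-\theta)F\|\le2\dist(e^ZF,\R F).
\]
Put $H=e^ZF+E$, and note that $\dist(H,\R F)^2\le2\|H\|\,\Gamma(H)$. If
$\|E\|\le\|F\|$, then $\|H\|\le3\|F\|$, and so
\[
6\|F\|\,\Gamma(H)\ge\tfrac12\dist(e^ZF,\R F)^2-\|E\|^2
\ge\tfrac18\|F\|Q(z)-\|E\|^2.
\]
If $\|E\|>\|F\|$, the right side of \eqref{gain} is negative, because
$Q(z)\le\|F\|$ and we may take $c\le1$.
\end{proof}

The derivative of $v\mapsto\|\varphi*v\|$ at a point where $F=\varphi*v\ne0$ is
given by the kernel $K_F=\varphi*(\omega^2F)/\|F\|$. If $F=0$ we set $K_F=0$. The
Cauchy--Schwarz inequality and the vanishing moments of $\varphi$ give
\begin{equation}\label{KF}
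|K_F|+|DK_F|\le CW,\qquad\int K_F(h)\,h\,dh=0 .
\end{equation}
We call a kernel $K$ \emph{admissible} if $K\ge0$ and $K+|DK|\le CW$.

Put $r_k=2^{-k}r$ for $k\in\mathbb Z$ and $\psi_k=\psi(r_k)$ for $k\ge1$. Since
$\psi$ is nonincreasing,
\begin{equation}\label{sum}
\sum_{k\ge1}\psi_k^{-1}\le2\Theta(r).
\end{equation}

\begin{lemma}\label{LP}
Let $U$ be bounded, $v_k(h)=r_k^{-p}(U(r_kh)-U(0))$, $F_k=\varphi*v_k$ and
$N_k=\|F_k\|$. Then, for every $k\in\mathbb Z$,
\[
|D^p(\chi_{r_k}*U)(0)|\le C\Big(r^{-p}|U|_0+\sum_{1\le l\le k}N_l\Big).
\]
\end{lemma}

\begin{proof}
This is clear for $k\le0$. For $k\ge1$ we have
$\chi_{r_k}=\chi_{r_k}*(\beta_r+\sum_{l=1}^k\varphi_{r_l})$. The term with
$\beta_r$ contributes at most $Cr^{-p}|U|_0$. Since $F_l$ has bounded spectrum,
\[
|D^p(\varphi_{r_l}*U)(y)|=|D^pF_l(y/r_l)|\le CN_l/\omega(y/r_l).
\]
The integral of the right side against $\chi_{r_k}$ is at most $CN_l$, because
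$r_k\le r_l$.
\end{proof}

Let $w$ be a normalized solution. Differentiating \eqref{opt} at $x$ gives
$\cP Dw=-D\ell-\int A^TDw(x')\,d\nu$. Writing
$Dw(x')=Dw(x)+(Dw(x')-Dw(x))$ and using \eqref{r1}, we get
\begin{equation}\label{grad}
\cP|Dw|^2\ge2Dw\cdot\cP Dw+\int|Dw(x')-Dw(x)|^2d\nu
\ge\frac12\int|Dw(x')-Dw(x)|^2d\nu-C .
\end{equation}

\begin{lemma}\label{G1}
Let $p=1$ and $0<s\le r$. Define the following functions of $(t,x)$:
\[
v(h)=\frac{w(t,x+sh)-w(t,x)}s,\qquad N=\|\varphi*v\|,\qquad
G=N+\|v\|_*^2+C_0\int Wv\,dh .
\]
If $C_0=C_0(n)$ is large enough, then $|G|\le C$ and $\cP G\ge c\,\psi(s)N-C$.
\end{lemma}

\begin{proof}
The bound on $G$ follows from $v(0)=0$ and $|Dv|\le1$. Let
$\delta(h)=(j(x+sh,\xi)-j(x,\xi))/s$. Then $\delta(0)=0$, $|D\delta|\le\rho$ and
$|\int\delta\,d\nu|\le C|h|$. By \eqref{opt},
\begin{align*}
\cP v(h)&=\frac{\cP w(x+sh)-\cP w(x)}s-\int[v'(h+\delta)-v'(h)]\,d\nu\\
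&\ge-C|h|-\int[v'(h+\delta)-v'(h)]\,d\nu .
\end{align*}
Let $K$ be admissible. For $\tau\in[0,1]$, the map $h\mapsto h+\tau\delta(h)$ is a
diffeomorphism with Jacobian $1+O(\rho)$, and it moves $h$ by at most $\rho|h|$.
Also $|K\delta|+|D(K\delta)|\le C\rho\br hW$ and $|Dv'|\le1$. A change of variables
therefore gives
\begin{align*}
\int K[v'(h+\delta)-v'(h)]\,dh&=\int_0^1\!\!\int K\delta\cdot Dv'(h+\tau\delta)\,dh\,d\tau
=\int K\delta\cdot Dv'\,dh+O(\rho^2)\\
&=\int K\delta\cdot Dv\,dh-\int\operatorname{div}(K\delta)(v'-v)\,dh+O(\rho^2).
\end{align*}
The second term in the last line is $O(\rho\|v'-v\|_*)$. Integrating in $\xi$ and
using \eqref{r1}, we obtain
\begin{equation}\label{test1}
\int K\,\cP v\,dh\ge-C-C\sqrt\cE,\qquad\cE:=\int\|v'-v\|_*^2\,d\nu .
\end{equation}

Put $F=\varphi*v$. After a jump it becomes $F'=F(\cdot+j/s)$. If $F\ne0$, the
chain rule gives
\begin{equation}\label{chain}
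\cP N=\int K_F\,\cP v\,dh+\int\Gamma(F')\,d\nu+\epsilon s^{-2}\Tr Q .
\end{equation}
Apply \eqref{gain} with $E=0$ when $|j|\le z_0s$, and use $\Gamma\ge0$ for the other
jumps. Then apply \eqref{r2} along the eigenvectors of $Q$. The last two terms of
\eqref{chain} add up to at least
\[
cs^{-2}\Big(\epsilon\Tr Q+\int_{\{|j|\le z_0s\}}Q(j)\,d\nu\Big)
\ge c\,\psi(s)\Tr Q\ge c\,\psi(s)N .
\]
If $F=0$, we support $N$ from below by the zero function. In both cases
\[
\cP G\ge\int\Big(K_F+\frac{2vW}{\br h}+C_0W\Big)\cP v\,dh+c\,\psi(s)N+\cE .
\]
The kernel in parentheses is admissible for large $C_0$. Now use \eqref{test1} and
$\cE-C\sqrt\cE\ge-C$.
\end{proof}

For the parabolic statement we put
\[
\Theta_1(r)=\Theta(r)+\int_0^r\Theta(s)\frac{ds}s
=\int_0^r\frac{\log(er/s)}{s\,\psi(s)}\,ds .
\]

\begin{theorem}\label{thL}
Assume $(H1)$, $(H2)$ and \eqref{osg}, and let $p=1$. There is $C=C(n,m,\Lambda)$
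such that the following statements hold for $0<r\le1$.
\begin{itemize}
\item[(a)] If $u\in BUC$ solves \eqref{ell} and $C\Theta(r)\le1$, then
\[
M_p(u)\le Cr^{-p}\big(|u|_0+\|f\|_{(p)}\big).
\]
\item[(b)] If $u$ solves \eqref{par} with $u_0\in BUC$ and
$C\Theta_1(r)\le t\le1$, then
\[
M_p(u(t))\le Cr^{-p}\big(|u_0|_0+\|f\|_{(p)}\big).
\]
\end{itemize}
In particular, every $BUC$ solution of \eqref{ell} is Lipschitz.
\end{theorem}

\begin{proof}
\emph{Step 1: decay for normalized solutions.} We claim that there are constants
$\kappa,\epsilon_0,T_0\in(0,1)$ and $C_*\ge1$ such that, if
$C_*\Theta(r)\le T\le T_0$, then
\begin{equation}\label{key}
M_p(w(T))^2\le1-\kappa,\qquad
\sup_{t\le T}M_p(w(t))^2\le M_p(w(0))^2+\frac\kappa2 .
\end{equation}
Write $\Theta=\Theta(r)$. Let $G_k,N_k$ be the functions of Lemma \ref{G1} with
$s=r_k$. Choose $\bar k$ so large that $|\chi_{r_{\bar k}}*Dw-Dw|\le1/10$
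everywhere, and put
\begin{equation}\label{bern}
\cB=\frac1\Theta\sum_{k=1}^{\bar k}\frac{G_k}{\psi_k}.
\end{equation}
By \eqref{sum} and Lemma \ref{G1}, $|\cB|\le C_1$ for some $C_1\ge1$, and
$\cP\cB\ge c\,\Theta^{-1}\sum_{k=1}^{\bar k}N_k-C$. Set $\kappa=1/(100C_1)$ and
\[
\Phi=|Dw|^2+\kappa\big(\cB+4C_1t/T\big).
\]

Suppose that the first inequality in \eqref{key} fails. Then
$\sup\Phi>1+2\kappa C_1$, whereas $\Phi\le1+\kappa C_1$ at $t=0$. For small $\eta$,
the function $\Phi-\eta\br x$ therefore attains its maximum at a point with $t>0$
and $\Phi>1+2\kappa C_1$. At that point $|Dw|^2\ge1-3\kappa C_1>1/2$. If
$\epsilon_0$ is small, Lemma \ref{LP} with $U=w(t,x+\cdot)$ gives
$\sum_{k=1}^{\bar k}N_k\ge c$. Together with \eqref{grad}, this yields
\begin{equation}\label{contra}
C'\eta\ge-C+\kappa\Big(\frac c\Theta-\frac{4C_1}T\Big).
\end{equation}
Take $C_*\ge8C_1/c$, and then $T_0$ so small that the right side is at least $1$.
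This is impossible for small $\eta$. The second inequality in \eqref{key} follows
from \eqref{grad} and the maximum principle, after decreasing $T_0$.

\medskip
\emph{Step 2: conclusion.} We deduce (a) and (b) from \eqref{key} by an argument
that is valid for both values of $p$. Let $u_0$ be bounded with $M_p(u_0)<\infty$,
and put $\vartheta^2=(1-\kappa)/(1-\kappa/2)<1$. Then
\begin{equation}\label{LY}
M_p(u(T))\le\max\big\{\vartheta M_p(u_0),\ CYr^{-p}\big\}
\qquad\text{if }C_*\Theta(r)\le T\le T_0 .
\end{equation}
By Lemma \ref{app} it suffices to check this for solutions of \eqref{sm}. If $M$
equals the second number in \eqref{norm}, it is immediate. Otherwise
$\sup_tM_p(w(t))=1$. Then \eqref{key} gives $M_p(w(0))^2\ge1-\kappa/2$, and hence
$M_p(w(T))\le\vartheta M_p(w(0))$.

To prove (a), let $u^\eta$ solve \eqref{par} with an initial value in $C_b^\infty$
at distance at most $\eta$ from $u$. By \eqref{cp}, $|u^\eta(t)-u|_0\le\eta$ for
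all $t$. Iterating \eqref{LY} with $T=T_0$ gives
\[
\limsup_{k\to\infty}M_p(u^\eta(kT_0))\le Cr^{-p}\big(|u|_0+\eta+\|f\|_{(p)}\big).
\]
Since $M_p$ is lower semicontinuous under uniform convergence, (a) follows as
$\eta\to0$.

To prove (b), we may assume $u_0\in C_b^\infty$, again by \eqref{cp}. Then
\eqref{LY} shows that $M_p(u(\cdot))$ is bounded on $[t/2,t]$. Put
$T_i=C_*\Theta(\vartheta^{i/p}r)$ for $i\ge0$. Their sum is at most a constant
times $\Theta_1(r)$, so we may assume that it is at most $T_0t/2$. Apply
\eqref{LY} with radius $\vartheta^{i/p}r$ on consecutive intervals of lengths
$T_i$, going backwards from $t$. We get
\[
M_p(u(t))\le\max\Big\{\vartheta^kM_p\Big(u\Big(t-\sum_{i<k}T_i\Big)\Big),\
CYr^{-p}\Big\},
\]
and we let $k\to\infty$.
\end{proof}

\section{Semiconcavity}\label{secS}

In this section $p=2$, and $w$ is a normalized solution. Two changes are needed.
The linear part of $j(\cdot,\xi)$ can no longer be treated as an error, so we follow
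it with a moving frame. Also, $D^2w$ is bounded only from above, so we switch off
the auxiliary function at scales where $w$ is very concave.

We add variables $J\in\R^{n\times n}$ and $e\in\R^n$, which jump to $J'=(I+A)J$ and
$e'=(I+A)e$. Thus
\[
\cP\Phi=\epsilon\Delta_x\Phi+\int[\Phi(t,x',J',e')-\Phi(t,x,J,e)]\,d\nu-\Phi_t .
\]
For $J$ we use the Hilbert--Schmidt norm. Define $\tilde\varphi$ by
\[
\hat{\tilde\varphi}(\zeta)=\sum_{|i|\le2}\hat\varphi(2^i\zeta),
\]
so that $\hat{\tilde\varphi}=1$ on $\{1/8\le|\zeta|\le2\}$. For $0<s\le r$ put
\begin{gather*}
U(y)=w(t,x+Jy),\qquad v(h)=\frac{U(sh)-U(0)}{s^2},\qquad
F=\varphi*v,\qquad\tilde F=\tilde\varphi*v,\\
N=\|F\|,\qquad V=\int Wv\,dh,\qquad\cD=\frac12\int|Jh|^2W\,dh-V .
\end{gather*}

\begin{lemma}\label{conv}
\begin{itemize}
\item[(a)] $N+\|\br h^2\tilde F\|\le C_2\cD$.
\item[(b)] If $|J-I|\le1/2$ and $|D^2(\chi_{2^is}*U)(0)|\le1$ for all integers
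$i\ge1$, then $V\ge-C_3$.
\end{itemize}
The constants $C_2,C_3$ depend only on $n$.
\end{lemma}

\begin{proof}
By \eqref{nb}, the function $g(h)=\frac12|Jh|^2+Dv(0)\cdot h-v(h)$ is convex and
nonnegative. Also $g(0)=0$ and $\int gW=\cD$. We have $F=-\varphi*g$ and
$\tilde F=-\tilde\varphi*g$. Minkowski's inequality gives (a), because
\[
\|\varphi(\cdot-y)\|+\|\br h^2\tilde\varphi(\cdot-y)\|\le C\br y^2\omega(y)\le CW(y).
\]

Under the assumptions of (b), $\int\chi_{2^i}\Delta g\le C$ for $i\ge1$. Since
$\Delta g\ge0$, it follows that $\int_{B_a}\Delta g\le Ca^n$ for all $a\ge1$. The
mean $\bar g(a)$ of $g$ over $\partial B_a$ is convex in $a$ and vanishes at $0$. So
\[
\bar g(a)\le a\frac{d\bar g}{da}(a)=Ca^{2-n}\int_{B_a}\Delta g\le Ca^2 .
\]
As $g$ is nonnegative and subharmonic, $g\le C\bar g(a)$ on $B_{a/2}$. Hence
$g\le C\br h^2$ and $-V\le\cD\le C_3$.
\end{proof}

Fix $C_0\ge\max(2C_2,3)$ so large that $K_F+C_0W\ge0$ for all $F$, and define
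\[
G=(N+C_0V+C_0C_3+1)_++\Psi,\qquad\Psi=\|sv\|_*^2+C_0sV .
\]
We call the scale $s$ \emph{active} at $(t,x,J)$ if $N+C_0V+C_0C_3+1>0$. This holds
whenever $V\ge-C_3$.

\begin{lemma}\label{G2}
We have $|G|\le C(1+|J|^2)$. If $|J-I|\le1/2$, then $\cP G\ge-C$. If moreover $s$ is
active, then $\|\tilde F\|\le C$ and
\[
\cP G\ge c\,\psi(s)N-C\big(\psi(s)\|\tilde F\|\big)^{1/2}-C .
\]
\end{lemma}

\begin{proof}
Lemma \ref{conv}(a) gives $N+C_0V\le C|J|^2-\frac12C_0\cD$. Since $sv$ is
$|J|$-Lipschitz, the bound on $G$ follows. From now on let $|J-I|\le1/2$. At an
active scale the same inequality gives $\cD\le C$, and therefore
\begin{equation}\label{act}
\|\br h^2\tilde F\|\le C .
\end{equation}

\emph{Step 1: the equation for $v$.} Put $y=x+sJh$, $y'=x'+sJ'h$ and
\[
\cR=j(y,\xi)-j(x,\xi)-A(y-x),
\]
so that $y+j(y,\xi)=y'+\cR$. By \eqref{r1},
\[
|\cR|\le C\rho\min(s|h|,s^2|h|^2),\qquad|D_h\cR|\le C\rho s^2|h|,\qquad
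\Big|\int\cR\,d\nu\Big|\le Cs^2|h|^2 .
\]
We have
\[
s^2\cP v(h)=\cP w(y)-\cP w(x)-\int[w(y'+\cR)-w(y')]\,d\nu .
\]
By \eqref{opt} and \eqref{nb},
\[
\cP w(y)-\cP w(x)\ge-sD\ell(x)\cdot Jh-Cs^2|h|^2,\qquad
w(y'+\cR)-w(y')\le\cR\cdot Dw(y')+\tfrac12|\cR|^2 .
\]
Since $sD(v'-v)=J^T[(I+A)^TDw(y')-Dw(y)]$, we also have
\[
Dw(y')=Dw(y)+sJ^{-T}D(v'-v)+O(\rho).
\]
Combining these facts gives
\[
\cP v(h)\ge-s^{-1}D\ell(x)\cdot Jh-C|h|^2
-\int\big(s^{-2}J^{-1}\cR\big)\cdot sD(v'-v)\,d\nu .
\]
Multiply by an admissible $K$ and integrate the last term by parts in $h$. We obtain
\begin{equation}\label{test2}
\int K\,\cP v\,dh\ge-\frac Cs\Big|\int K(h)\,h\,dh\Big|-C-C\sqrt\cE,\qquad
\cE:=\int\|s(v'-v)\|_*^2\,d\nu .
\end{equation}
The kernel $K=2svW/\br h+C_0W$ is admissible, so
\begin{equation}\label{psi}
\cP\Psi\ge\cE+s\int K\,\cP v\,dh\ge\tfrac12\cE-C .
\end{equation}
At an inactive scale, $\Psi$ supports $G$ from below, and the proof is complete.

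\medskip
\emph{Step 2: the gain at an active scale.} The kernel $K_F+C_0W$ is admissible and
has zero first moment. If $F=0$, we support $N$ by zero, and \eqref{test2} and
\eqref{psi} give $\cP G\ge-C$, which is all that is claimed. Let $F\ne0$. As in
\eqref{chain}, the same two estimates give
\begin{equation}\label{X}
\cP G\ge X-C,\qquad
X:=\int\Gamma(F')\,d\nu+\epsilon s^{-2}\sum_iQ(J^{-1}e_i)\ge0,
\end{equation}
where $e_i$ are the coordinate vectors.

Put $z=J^{-1}j(x,\xi)/s$ and $B=J^{-1}AJ$. The operator norm of $B$ is at most
$3\rho\le3/10$, and
\[
v'(h)=v(z+(I+B)h)-v(z).
\]
The spectrum of $v-\tilde F$ avoids $\{1/8<|\zeta|<2\}$. After the substitution
$h\mapsto z+(I+B)h$ it still avoids the spectrum of $\varphi$. Hence
$F'=F(\cdot+z)+E$, where
\[
E=\varphi*\big[\tilde F(z+(I+B)\,\cdot)-\tilde F(z+\cdot)\big].
\]
For $|z|\le z_0$, the fundamental theorem of calculus, the boundedness of the
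spectrum of $\tilde F$, and \eqref{act} give
\[
\|E\|^2\le C\rho^2\|\br hD\tilde F\|^2\le C\rho^2\|\br h\tilde F\|^2
\le C\rho^2\|\tilde F\|\,\|\br h^2\tilde F\|\le C\rho^2\|\tilde F\|.
\]
Apply \eqref{gain} to the jumps with $|j|\le z_0s/2$, and use \eqref{r2} as in
Lemma \ref{G1}. This yields
\[
X\ge c\,\psi(s)N-C\|\tilde F\|/N .
\]
Use this bound if $N^2\ge\|\tilde F\|/\psi(s)$, and use $X\ge0$ otherwise. In both
cases $X\ge c\,\psi(s)N-C(\psi(s)\|\tilde F\|)^{1/2}$. Both lower bounds for
$\cP G$ now follow from \eqref{X}.
\end{proof}

\begin{theorem}\label{thS}
Assume $(H1)$--$(H3)$ and \eqref{osg}. Then statements (a) and (b) of
Theorem \ref{thL} hold with $p=2$. In particular, every $BUC$ solution of
\eqref{ell} is semiconcave.
\end{theorem}

\begin{proof}
By Step 2 of the proof of Theorem \ref{thL}, it suffices to prove \eqref{key} for
$p=2$. Put
\[
\Phi_0=2D^2w\,e\cdot e-|e|^4+|Dw|^2 .
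\]
Let $\varkappa\in[0,1]$ be the positive part of the largest eigenvalue of
$D^2w(t,x)$. The maximum of $\Phi_0$ over $e$ is $\varkappa^2+|Dw|^2$, and every
maximizer satisfies $|e|\le1$. Differentiating \eqref{opt} twice at $x$ gives, for
$|e|\le1$,
\[
\cP(D^2w\,e\cdot e)\ge-\ell_{ee}-\int j_{ee}\cdot Dw(x')\,d\nu
\ge-C-C\int\rho\,|Dw(x')-Dw(x)|\,d\nu .
\]
By \eqref{r1}, $\cP|e|^4\le C$ and $\cP|J-I|^2\le C$ when $|e|\le1$ and
$|J-I|\le1/2$. With \eqref{grad} we get $\cP\Phi_0\ge-C$ for $|e|\le1$. The maximum
principle yields
\[
M_2(w(t))^2\le M_2(w(0))^2+4\epsilon_0+Ct .
\]
This proves the second inequality in \eqref{key} once $\epsilon_0$ and $T_0$ are
small compared with $\kappa$.

For the first inequality, an index $k$ will indicate the scale $s=r_k$. Choose
$\bar k$ so large that
\[
|D^2(\chi_{r_{\bar k}}*U)(0)-D^2U(0)|\le1/100
\]
for all $(t,x)$ and all $|J-I|\le1/2$. Define $\cB$ by \eqref{bern} with the present
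functions $G_k$. By Lemma \ref{G2}, $|\cB|\le C_1(1+|J-I|^2)$ for some $C_1\ge1$. Set
$\kappa=1/(100C_1)$, require $4\epsilon_0\le\kappa C_1$, and let
\[
\Phi=\Phi_0-|J-I|^2+\kappa\big(\cB+4C_1t/T\big).
\]
Then
\begin{equation}\label{up}
\Phi\le\varkappa^2-\tfrac12|J-I|^2+\kappa C_1(2+4t/T).
\end{equation}

Suppose that $M_2(w(T))^2>1-\kappa$. Taking $J=I$ and $t=T$ shows that
$\sup\Phi>1+2\kappa C_1$. For small $\eta$, the function $\Phi-\eta\br x$ attains
its maximum at a point where $\Phi>1+2\kappa C_1$. By \eqref{up}, at that point
\[
t>0,\qquad\varkappa\ge\tfrac12,\qquad|J-I|\le\tfrac12,\qquad|e|\le1 .
\]
In particular $|D^2U(0)|\ge1/8$.

Let $k^*$ be the first inactive index in $\{1,\dots,\bar k\}$, and let
$k^*=\bar k+1$ if there is none. We claim that, if $\epsilon_0$ is small,
\[
S:=\sum_{1\le k<k^*}N_k\ge c .
\]
Otherwise Lemma \ref{LP} gives $|D^2(\chi_{r_k}*U)(0)|<1/10$ for every integer
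$k<k^*$. This excludes $k^*=\bar k+1$. Lemma \ref{conv}(b) then gives
$V_{k^*}\ge-C_3$, so $k^*$ is active. This contradiction proves the claim.

Since $\tilde F_k=\sum_{|i|\le2}4^{-i}F_{k+i}(2^i\,\cdot)$, we have
$\|\tilde F_k\|\le C\sum_{|i|\le2}N_{k+i}$. For the first two and last two indices
in $\{1,\dots,k^*-1\}$ we use instead the bound $\|\tilde F_k\|\le C$ of
Lemma \ref{G2}. Thus
\[
\sum_{1\le k<k^*}\|\tilde F_k\|\le C(S+1).
\]
Apply the last inequality of Lemma \ref{G2} for $k<k^*$, and $\cP G_k\ge-C$ for
$k\ge k^*$. By \eqref{sum} and the Cauchy--Schwarz inequality,
\[
\cP\cB\ge\frac{cS-C\sqrt{\Theta(S+1)}}\Theta-C\ge\frac c\Theta-C,
\]
provided that $\Theta$ is small. We arrive at \eqref{contra}, which is impossible
for large $C_*$ and small $T_0$ and $\eta$.
\end{proof}

If $\psi(r)=cr^{-\beta}$, then $\Theta_1(r)$ is a multiple of $r^\beta$. Taking $r$
proportional to $t^{1/\beta}$ in statement (b) gives \eqref{rates}.

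\section{Sharpness}\label{secO}

In this section the constants may depend on $\psi$ and $\gamma$. The next theorem is
stated for $n=1$. Adding the Laplacian in further variables extends it to every
dimension.

\begin{theorem}\label{thO}
Let $\psi>0$ be nonincreasing, with $r^{1/2}\psi(r)$ nondecreasing and
$\int_0^1dr/(r\psi(r))=\infty$. Let $\gamma>0$ and $p\in\{1,2\}$. There is an
equation \eqref{ell} in $\R$ with $c_\alpha\equiv\gamma$, satisfying $(H1)$ and
$(H2)$, and also $(H3)$ if $p=2$, whose unique $BUC$ solution $u$ has
$M_p(u)=\infty$.
\end{theorem}

\begin{proof}
Put $a_i=\psi(10^{-i})$. Then $\sum_i1/a_i=\infty$ and $a_l\le10^{(l-i)/2}a_i$ for
$l\ge i$. The control set is the Cantor set
\[
\mathcal A=\Big\{\sum_{l\ge1}d_l10^{-l}:\ d_l\in\{2,3\}\Big\}.
\]
For $\alpha\in\mathcal A$, let $j_l(\alpha)=\pm10^{-l}$ be the displacement that
switches its $l$-th digit. Define
\[
L_\alpha\phi(x)=100\sum_{l\ge1}a_l\big[\phi(x+j_l(\alpha))-\phi(x)\big]
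+\frac\gamma{2^p-1}\Big[\phi\Big(x+\frac{\sin2\pi(x-\alpha)}{2\pi}\Big)-\phi(x)\Big].
\]
Since $\sum_la_l10^{-l}<\infty$, the compensator can be included in $b_\alpha$, so
these operators have the required form. For $10^{-l}\le r\le10^{1-l}$, the $l$-th
jump alone gives \eqref{nd}. Note that all jumps of $L_\alpha$ from the point
$x=\alpha$ land in $\mathcal A$.

Let
\[
g_i(x)=10^{-i}\big(\dist(10^ix,\mathbb Z)-\tfrac14\big),\qquad
g=\sum_{i\ge0}\frac{g_i}{a_i},\qquad
\Sigma(h)=\sum_{i\ge0:\ 6|h|\le10^{-i}}\frac1{a_i}.
\]
The function $g$ is $1$-periodic with mean zero. Put $U=g$ if $p=1$, and let $U$ be a
periodic primitive of $g$ if $p=2$. For $\alpha\in\mathcal A$, the fractional part of
$10^i\alpha$ lies in $[2/9,1/3]$. Hence $g_i(\alpha+h)-g_i(\alpha)=h$ whenever
$6|h|\le10^{-i}$, and
\begin{equation}\label{slope}
g(\alpha+h)-g(\alpha)=\Sigma(h)h+O(|h|),\qquad\Sigma(h)\to\infty\text{ as }h\to0.
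\end{equation}

Let $H_\alpha=L_\alpha U-\gamma U$. We claim that, uniformly in $\alpha$,
\begin{equation}\label{H}
\big|H_\alpha^{(p-1)}(\alpha+h)-H_\alpha^{(p-1)}(\alpha)\big|\le C|h|
\qquad\text{for }|h|\le1/2 .
\end{equation}
Consider $g_i(\alpha+h+j_l)-g_i(\alpha+h)-g_i(\alpha+j_l)+g_i(\alpha)$. It vanishes
for $l\le i$, by periodicity. It vanishes for $6|h|\le10^{-i}$, because $\alpha$ and
$\alpha+j_l$ both lie in $\mathcal A$. In all cases its absolute value is at most
$2\cdot10^{-l}$. The small jumps therefore contribute to \eqref{H} at most
\[
C\sum_{10^{-i}<6|h|}\frac1{a_i}\sum_{l>i}a_l10^{-l}
\le C\sum_{10^{-i}<6|h|}10^{-i}\le C|h|.
\]
Put $\tilde h=h+\sin(2\pi h)/(2\pi)$. For both values of $p$, the remaining terms
contribute a constant multiple of
\[
g(\alpha+\tilde h)-2g(\alpha+h)+g(\alpha)+O(h^2).
\]
This is $O(|h|)$ by \eqref{slope}. Indeed $\tilde h-2h=O(|h|^3)$,
$\Sigma(\tilde h)-\Sigma(h)=O(1)$, and $\Sigma$ grows at most logarithmically. This
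proves \eqref{H}.

Now define, with $C$ large,
\[
f_\alpha(\alpha+h)=
\begin{cases}
H_\alpha(\alpha)-C|\sin\pi h|,&p=1,\\[2pt]
H_\alpha(\alpha)+H_\alpha^{(1)}(\alpha)\dfrac{\sin2\pi h}{2\pi}-C\sin^2\pi h,&p=2 .
\end{cases}
\]
Then $\|f\|_{(p)}<\infty$. By \eqref{H} and periodicity, $f_\alpha\le H_\alpha$, with
equality at $\alpha$. Hence $U$ is a subsolution of \eqref{ell}. Lemma \ref{app} does
not use \eqref{osg}, so \eqref{par} has a solution with $u_0=0$. By \eqref{cp}, it
converges uniformly as $t\to\infty$ to the unique $BUC$ solution $u$ of \eqref{ell},
and $u\ge U$.

Suppose that $M_p(u)<\infty$. Then $u$ is Lipschitz, so $L_\alpha u$ is continuous.
The inequality $\gamma u-L_\alpha u+f_\alpha\le0$ holds on the dense set of points
where $u$ can be touched from above by a test function, and hence everywhere.
Subtracting the equality for $U$ at $x=\alpha$ gives
\[
\gamma(u-U)(\alpha)\le L_\alpha(u-U)(\alpha)\qquad\text{for }\alpha\in\mathcal A.
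\]
At a maximum of $u-U$ over $\mathcal A$ the right side is nonpositive. Thus $u=U$ on
$\mathcal A$. If $p=1$, then \eqref{slope} with $h=j_l(\alpha)$ contradicts the
Lipschitz continuity of $u$. If $p=2$, then for $\alpha\in\mathcal A$ and small $h>0$
\[
u(\alpha+h)+u(\alpha-h)-2u(\alpha)\ge\int_0^h[g(\alpha+s)-g(\alpha-s)]\,ds
\ge(\Sigma(h)-C)h^2,
\]
which contradicts $M_2(u)<\infty$.
\end{proof}

Condition \eqref{nd} counts only jumps of size at most $r$. The last example shows
that in Theorem \ref{thS} it cannot be replaced by the requirement that the symbols
grow like a positive power.

\begin{example}
Let $(x,y)\in\R^2$, $\alpha\in\R/2\pi\mathbb Z$, and
$\mu(d\xi)=|\xi|^{-3/2}d\xi$ on $(-1,1)$. Put
$\theta_\alpha(\xi)=\sin(\alpha+\xi)-\sin\alpha$, $c_\alpha=0$, and
\begin{gather*}
L_\alpha u=\int[u(x+\xi,y+\theta_\alpha(\xi))-u(x,y)]\,d\mu
-u_y\int\sin(\theta_\alpha-\theta_x)\,d\mu,\\
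f_\alpha=-\int[1-\cos(\theta_\alpha-\theta_x)]\,d\mu\le0 .
\end{gather*}
Assumptions ($H1$) and ($H3$) hold.

The real part of the symbol at $\zeta$ is $\int(1-\cos P)\,d\mu$, where
$P=\zeta_1\xi+\zeta_2\theta_\alpha(\xi)$. The function $P$ lies in the span of $\xi$,
$\sin\xi$ and $\cos\xi-1$. For $a\le1$, its supremum norm on $[-a,a]$ is therefore at
least $ca^3|\zeta|$, and is comparable to its root mean square there. For large
$|\zeta|$, choose $a$ so that this supremum equals $1$. Then
$\int(1-\cos P)\,d\mu\ge ca^{-1/2}\ge c|\zeta|^{1/6}$, uniformly in $\alpha$.

Let $v=\sin(y-\sin x)$. Then $L_\alpha v=f_\alpha v$, so $v$ and $-v$ are
subsolutions of \eqref{ell}, and so is $u=|v|$. At any point $(x,y)$, the control
$\alpha=x$ has $f_\alpha=0$, the coefficient of $u_y$ vanishes, and its jumps preserve
$u$. Hence $u$ is also a supersolution. It is a bounded Lipschitz solution which is
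not semiconcave.
\end{example}

\end{document}
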